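# Negative Modes of the Chromomagnetic Vacuum on Spaces of Nonnegative Ricci Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static chromomagnetic backgrounds of Yang-Mills theory on $S^1\times\Sigma$, where $\Sigma$ is any complete three-manifold of nonnegative Ricci curvature and the gauge group is compact and semi-simple. No symmetry or decay of the field is assumed. We show that, for non-compact $\Sigma$, absence of negative modes bounds the mean square of the field over every ball of radius $R$ and volume $V$ by $CR^8/V^4$. This is sharp up to the constant. It follows that every stable background of finite mean energy density is covariantly constant, and that it vanishes if the Ricci tensor is positive at a single point. The energy condition holds automatically unless $\Sigma$ is both collapsed at infinity and of subquadratic volume growth. On spaces of Euclidean volume growth, the critical temperature of an arbitrary background is comparable to the square root of its maximal field strength.

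## 1. Introduction

The ground state of Yang-Mills theory at low energies is out of reach of perturbation theory, and much of what is believed about it comes from expansions around classical fields. The best known of these is the constant chromomagnetic field of Savvidy [20]. Its one-loop energy is below that of the trivial vacuum, but Nielsen and Olesen [18] found that its gluon operator has negative modes. Sikivie [21] showed that Abelian fields in flat space are unstable whenever they are strong over a wide enough region.

The Ricci tensor enters the gluon operator like a mass, so one may hope that curvature removes these modes [10]. Avramidi and Collopy [2] tested this on $S^1\times S^1\times S^2$ for a family of covariantly constant monopole fields. They found negative modes throughout the family and, for an $SU(2N)$ configuration, a singularity of the heat capacity at a critical temperature. They then treated $S^1\times S^3$ [3]. In both papers they attributed the failure to the rigidity of constant fields on compact spaces, and proposed to try non-constant fields on non-compact spaces, with a weak field and a large Ricci tensor.

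The strongest result known to us on this question is due to Stern [22, Theorem 4.1], who extended an argument of Bourguignon and Lawson [5]. He proved that an energy-minimizing connection on a complete three-manifold with $\mathrm{Ric}\ge0$ has parallel curvature, provided the curvature is in $L^4$. This hypothesis excludes fields that fill space, which are the candidates for a vacuum.

In the present paper we treat such fields. Let $\Sigma$ be a complete oriented three-manifold with $\mathrm{Ric}\ge0$, and let $H$ be the chromomagnetic field of a Yang-Mills connection on $\Sigma$ with compact semi-simple gauge group. We write $V(x,R)$ for the volume of the ball $B(x,R)$ and $\langle\,\cdot\,\rangle_B$ for the average over $B$. There are two main results.

*If $\Sigma$ is non-compact and the gluon operator has no negative modes, then for every ball*
$$
\langle|H|^2\rangle_{B(x,R)}\le C\,\frac{R^8}{V(x,R)^4},\tag{1.1}
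$$
*where $C$ depends only on the gauge algebra and its inner product.*

*If the gluon operator has no negative modes and the mean energy density is finite, that is,*
$$
\liminf_{R\to\infty}\langle|H|^2\rangle_{B(o,R)}<\infty,\tag{1.2}
$$
*then $\nabla H=0$ and $\mathrm{Ric}(H,H)=0$. Condition (1.2) is automatic if $\inf_xV(x,1)>0$ or $\limsup_{R\to\infty} R^{-2}V(o,R)>0$.*

Thus the proposal of [2, 3] cannot be realized with $\mathrm{Ric}\ge0$ at finite mean energy density. We assume no upper curvature bound and no bound on the injectivity radius. A rescaling limit therefore need not be a smooth space, and it can carry stable constant fields protected by Wilson loops.

We construct negative modes by an index theorem. The idea of forcing small Dirac eigenvalues in this way goes back to Vafa and Witten [23]. We then convert the absence of negative modes into a volume bound. Here we adapt the heat kernel method of Ge [11] and the principle, proved by Kong and Zhu [13], that a space without almost Euclidean balls loses one power of volume growth. Their curvature or volume hypotheses hold at every point. Our obstruction holds only where the field is strong and slowly varying, so we derive a weighted version.

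## 2. Yang-Mills Theory

### 2.1 Gluon Operator

Let $G$ be a compact connected semi-simple Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. Let $(\Sigma,g)$ be connected, complete and oriented, with $\mathrm{Ric}\ge0$. The Euclidean spacetime is $S^1\times\Sigma$, where the circle has length $1/T$.

The background is a smooth connection $A$ on a $G$-bundle over $\Sigma$, with curvature $\mathcal F$. We put $H=*\mathcal F$ and $f=|H|$. The Bianchi identity and the field equation read
$$
d_A^*H=0,\qquad d_AH=0 .
$$
Let $\Delta=\nabla_i\nabla_i$ and $(Wa)_i=-[\mathcal F_{ij},a_j]$. In the minimal gauge the gluon operator is [2]
$$
L_{\rm vect}=-\partial_\tau^2+(L_0\oplus L),\qquad L_0=-\Delta,\qquad L=-\Delta+\mathrm{Ric}+2W.\tag{2.1}
$$
The nonnegative operator $L_0$ acts on the time component, and $L$ acts on the spatial components.

We say that $L\ge-\kappa$ on an open set if $(a,La)\ge-\kappa\|a\|^2$ for all $a$ compactly supported in it. The background is *stable* if $L\ge0$ on $\Sigma$.

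The Hodge Laplacian on one-forms is $-\Delta+\mathrm{Ric}+W$. Hence
$$
(a,La)=I(a)+\|d_A^*a\|^2,\qquad I(a)=\|d_Aa\|^2+(a,Wa),
$$
where $I$ is the second variation of the energy. Stability is equivalent to $I\ge0$. Indeed, $I(a-d_A\phi)=I(a)$ for compactly supported $\phi$. Moreover, $L_0$ is essentially self-adjoint and $d_A^*a$ is orthogonal to its kernel, so $\|d_A^*a-L_0\phi\|$ can be made arbitrarily small.

Below, $C$ and $c$ denote positive constants that depend only on $\mathfrak g$ and its inner product, unless we say otherwise.

### 2.2 Spinor Form

An oriented three-manifold has a spinor bundle $S$, and $S\otimes S=\mathbb C\oplus T^*\Sigma_{\mathbb C}$. Let $\sigma_l$ and $\sigma_l'$ be the Pauli matrices acting on the two factors. Then $(\sigma_l+\sigma'_l)/2$ vanishes on scalars and is the spin-one generator on vectors.

For $\xi\in\mathfrak g$ let $\hat\xi=-i\,\mathrm{ad}\,\xi$. This matrix is Hermitian and has symmetric spectrum. By semi-simplicity its largest eigenvalue is at least $c|\xi|$. In this notation $2W=(\sigma_l+\sigma_l')\hat H_l$.

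The Dirac operator $D=-i\sigma_l\nabla_l$ on $S\otimes S\otimes\mathfrak g_{\mathbb C}$ satisfies
$$
D^2=-\Delta+\mathrm{Ric}+\sigma_l\hat H_l,\tag{2.2}
$$
where $\mathrm{Ric}$ acts on the vector part only. Therefore,
$$
L_0\oplus L=D^2+\sigma'_l\hat H_l .\tag{2.3}
$$
So we obtain a negative mode from a low Dirac mode whose second spin is opposite to the field.

### 2.3 Gradient of the Field

Since $H$ is closed and coclosed, $\Delta H=\mathrm{Ric}\,H+WH$. By Kato's inequality, in the weak sense,
$$
\Delta f\ge-Cf^2.\tag{2.4}
$$
Also $LH=WH=\Delta H-\mathrm{Ric}\,H$. Following [5, 22], we use $H$ as a test field. For a compactly supported Lipschitz function $\varphi$,
$$
(\varphi H,L\varphi H)=\int\Big\{|\nabla\varphi|^2f^2-\varphi^2\big(|\nabla H|^2+\mathrm{Ric}(H,H)\big)-2\varphi\langle\nabla_{\nabla\varphi}H,H\rangle\Big\}.
$$
The last term is at most $\frac12\varphi^2|\nabla H|^2+2|\nabla\varphi|^2f^2$. Thus, if $L\ge-\kappa$ near the support of $\varphi$,
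$$
\int\varphi^2\big(|\nabla H|^2+2\,\mathrm{Ric}(H,H)\big)\le\int\big(6|\nabla\varphi|^2+2\kappa\varphi^2\big)f^2.\tag{2.5}
$$

## 3. Geometry of the Space $\Sigma$

From here through Sect. 6.1, $\Sigma$ is non-compact. We list the standard consequences of $\mathrm{Ric}\ge0$ that we use [8, 19]. Let $B=B(x,r)$.

**Volume.** The ratio $V(x,r)/r^3$ is nonincreasing and at most $4\pi/3$. Hence nearby balls of comparable radii have comparable volumes.

**Poincaré and Sobolev inequalities.** For any $v$, and for $w$ vanishing on $\partial B$,
$$
\langle|v-\langle v\rangle_B|^2\rangle_B\le Cr^2\langle|\nabla v|^2\rangle_B,\qquad 
\langle w^2\rangle_B\le\langle w^6\rangle_B^{1/3}\le Cr^2\langle|\nabla w|^2\rangle_B.\tag{3.1}
$$

**Moser's estimate.** If $v\ge0$, $\Delta v\ge-qv$ on $B$ and $r^4\langle q^2\rangle_B\le K$, then
$$
\sup_{B(x,r/2)}v^2\le C(K)\langle v^2\rangle_B .\tag{3.2}
$$

**Cutoff functions.** There is a smooth $\varphi$ with values in $[0,1]$, equal to $1$ on $B$ and supported in $B(x,2r)$, such that $r|\nabla\varphi|+r^2|\Delta\varphi|\le C$.

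**Segment inequality.** For $e\ge0$ and open sets $A_1,A_2\subset B$ there is a minimizing geodesic $\gamma$ from $A_1$ to $A_2$ with
$$
\int_\gamma e\le Cr\Big(\frac1{\mathrm{vol}A_1}+\frac1{\mathrm{vol}A_2}\Big)\int_{B(x,2r)}e.\tag{3.3}
$$

**Maximal function.** Fix $R$ and put $\mathcal Me(z)=\sup_{r\le R}\langle e\rangle_{B(z,r)}$. Then
$$
\mathrm{vol}\{z\in B(x,2R):\mathcal Me>s\}\le\frac Cs\int_{B(x,3R)}e,\qquad
\langle(\mathcal Me)^{1/2}\rangle_{B(x,2R)}\le C\langle e\rangle_{B(x,3R)}^{1/2}.\tag{3.4}
$$
Summing the Poincaré inequality over dyadic radii gives, for locally Lipschitz $v$ and $r\le R$,
$$
\langle|v-v(z)|^2\rangle_{B(z,r)}\le Cr^2\,\mathcal M(|\nabla v|^2)(z).\tag{3.5}
$$

## 4. Negative Modes

Let $u:\Sigma\to\mathbb R^3$ be smooth, with Gram matrix $\Gamma^{jk}=\langle\nabla u^j,\nabla u^k\rangle$. Suppose that on some ball $u$ is almost Cartesian and the field is almost constant:
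$$
\big\langle|\Gamma-1|+r^2|\nabla^2u|^2\big\rangle_{B(x,128r)}\le\delta,\tag{4.1}
$$
$$
\big\langle(r^2f-\Lambda)^2+r^6|\nabla H|^2\big\rangle_{B(x,128r)}\le\delta.\tag{4.2}
$$
We will construct a negative mode when $\Lambda$ is large and $\delta$ is small.

We rescale so that $r=1$ and write $B_s=B(x,s)$. In this section $C$ and $c$ are independent of $\Lambda$. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$ at fixed $\Lambda$, uniformly in all other data.

### 4.1 Harmonic Coordinates

This step follows the technique of [8]. Replace $u$ by the harmonic map with the same boundary values on $B_{128}$. The difference $w$ satisfies $\int|\nabla w|^2=-\int w\cdot\Delta u$, so $\langle|\nabla w|^2\rangle=o(1)$ by (3.1). The new map, again called $u$ and shifted so that $u(x)=0$, therefore has $\langle|\Gamma-1|\rangle_{B_{128}}=o(1)$.

The functions $|\nabla u^k|$ are subharmonic, and $f$ satisfies (2.4). By (3.2),
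$$
|\nabla u|\le C,\qquad f\le C(\Lambda)\qquad\text{on }B_{64}.
$$
Integrating the Bochner inequality $\Delta(|\nabla u^k|^2-1)\ge2|\nabla^2u^k|^2$ against a cutoff function, we get
$$
\big\langle|\Gamma-1|+|\nabla^2u|^2\big\rangle_{B_{32}}=o(1).\tag{4.3}
$$

Let $y\in B_8$ and fix a small $\varepsilon>0$. By (3.3) there is a minimizing geodesic $\gamma$ from $B(x,\varepsilon)$ to $B(y,\varepsilon)$ along which $|\Gamma-1|+|\nabla^2u|$ has integral $o(1)$. The vector $du(\dot\gamma)$ is then constant up to $o(1)$. Since $du$ is a square matrix, we also have $\big||du(\dot\gamma)|-1\big|\le C|\Gamma-1|$. Hence $|u(y)|$ differs from $d(x,y)$ by at most $C\varepsilon+o(1)$. For small $\delta$ we conclude that
$$
|u|\le\tfrac12\ \text{ on }B_{1/4},\qquad |u|>1\ \text{ on }B_8\setminus B_2.\tag{4.4}
$$

Choose a compact domain $\Omega$ with smooth boundary such that $B_6\subset\Omega\subset B_8$. Let $k$ be the degree of $u/|u|:\partial\Omega\to S^2$. For a smooth function $\eta\ge0$ supported in the unit ball of $\mathbb R^3$ and equal to $1$ on the ball of radius $1/2$,
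$$
k\int_{\mathbb R^3}\eta=\int_\Omega\eta(u)\det du .
$$
By (4.3), $|\det du|$ is close to $1$ in the mean and the gradient of $\det du$ is small. By (3.1), $\det du$ is then close in the mean to one of the constants $\pm1$. Since $\int_\Omega\eta(u)\ge V(x,1/4)\ge c\,V(x,32)$, we obtain $k\ne0$.

### 4.2 Charged Subbundle

Let $H^k=H(\nabla u^k)$. By (4.2) and (4.3), averaging over $B_{32}$,
$$
\langle|\nabla H^k|^2\rangle=o(1),\qquad\sum_k\langle|H^k|^2\rangle=\Lambda^2+o(1).
$$
After permuting the coordinates we may assume $\langle|H^3|^2\rangle\ge\Lambda^2/4$.

Let $\Phi$ solve $\Delta\Phi=0$ on $B_{32}$ with the boundary values of $H^3$. It minimizes the Dirichlet integral. Together with (3.1) this gives
$$
\big\langle|\nabla\Phi|^2+|\Phi-H^3|^2\big\rangle_{B_{32}}=o(1).\tag{4.5}
$$
The one-form $d_A\Phi$ is coclosed, and $d_Ad_A\Phi=[\mathcal F,\Phi]$. By the field equation, $|d_A^*[\mathcal F,\Phi]|\le Cf|\nabla\Phi|$. The Weitzenböck formula thus gives $\Delta|\nabla\Phi|\ge-Cf|\nabla\Phi|$, and (3.2) yields
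$$
\sup_{B_{16}}|\nabla\Phi|=o(1).\tag{4.6}
$$
The Poincaré inequality for $|\Phi|$ now shows that $|\Phi(x)|\ge\Lambda/3$.

The largest eigenvalue of $\hat\Phi(x)$ is therefore at least $2\mu$, where $\mu=c\Lambda$. The interval $[\mu,2\mu]$ contains a gap in the spectrum of length at least $\mu/(\dim G+1)$. By (4.6), the middle third of this gap stays free of eigenvalues throughout $B_{16}$.

Let $P$ be the spectral projection of $\hat\Phi$ above the gap. Its image $E$ is a smooth nonzero subbundle of the complexified adjoint bundle over $B_{16}$, and
$$
\hat\Phi\ge\mu\ \text{ on }E,\qquad\sup|\nabla P|=o(1).\tag{4.7}
$$
The curvature of the connection $P\nabla$ on $E$ is bounded by $C(f+|\nabla P|^2)\le C(\Lambda)$.

### 4.3 Zero Modes

We use the index theorem of Callias and Anghel [7, 1]. Let $D_X$ be a Dirac operator on a complete oriented odd-dimensional manifold $X$. Let $\Psi$ be a bounded Hermitian endomorphism that commutes with Clifford multiplication and has bounded commutator with $D_X$. Suppose $\Psi^2-|[D_X,\Psi]|$ is uniformly positive outside a compact set that lies in the interior of a compact domain $\Omega$. Then $D_X+i\Psi$ is Fredholm. Up to sign, its index is that of the induced chiral Dirac operator on $\partial\Omega$, acting in the positive eigenbundle of $\Psi$.

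Fix a smooth map $b$ from $\mathbb R^3$ to the closed unit ball with $b(y)=y/|y|$ for $|y|\ge1$. Let $\tau_k$ be the Pauli matrices on an auxiliary space $\mathbb C^2$, and put $\Psi=\nu\,\tau_kb^k(u)$ with a constant $\nu>0$.

Form $X$ by attaching the cylinder $\partial\Omega\times[0,\infty)$ to $\Omega$. Choose a smooth map $\pi:X\to\Omega$ that collapses the cylinder into a collar of $\partial\Omega$ disjoint from $B_5$, is the identity off the collar and the cylinder, and is the projection to $\partial\Omega$ far out. Give $X$ a metric that dominates $\pi^*g$, equals $g$ on $B_5$ and is a product far out. Pull back $E$, its connection and $\Psi$ by $\pi$.

Let $D_X$ be the Dirac operator on $S\otimes S\otimes E\otimes\mathbb C^2$. Since $|\nabla u|\le C$, we have $|[D_X,\Psi]|\le C_1\nu$ with an absolute constant $C_1$. By (4.4), $\Psi^2=\nu^2$ outside $B_2$. We choose $\nu=2C_1$, so that the theorem applies.

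The positive eigenline of $\tau_kb^k(u)$ has degree $\pm k$ on $\partial\Omega$. The bundle $S\otimes E$ extends over $\Omega$, so it has degree zero there. The index is thus $\pm2k\,\mathrm{rank}\,E\ne0$. Changing the sign of $\Psi$ if necessary, we obtain a smooth section $\psi$ with
$$
D_X\psi=-i\Psi\psi,\qquad\|\psi\|=1.\tag{4.8}
$$
Expanding $\|D_X\psi+i\Psi\psi\|^2=0$ gives $2\|\Psi\psi\|^2\le C_1\nu=\nu^2/2$. Hence
$$
\int_{B_2}|\psi|^2\ge\frac34.\tag{4.9}
$$
Applying $D_X$ to (4.8) and using the analogue of (2.2) for $E$, we find $\Delta|\psi|\ge-C(\Lambda)|\psi|$ on $B_5$. By (3.2),
$$
\sup_{B_{5/2}}|\psi|^2\le C(\Lambda)/V(x,5).\tag{4.10}
$$
Consequently, any nonnegative function with average $o(1)$ on $B_{32}$ has integral $o(1)$ against $|\psi|^2$ on $B_{5/2}$.

### 4.4 Test Fields

Regard $\psi$ on $B_5$ as a pair of sections of $S\otimes S\otimes\mathfrak g_{\mathbb C}$. By (4.7) and (4.8), $|D\psi|\le C|\psi|$. Let $\chi$ be a Lipschitz cutoff function equal to $1$ on $B_2$ and supported in $B_{5/2}$. Define
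$$
T_1=\tfrac12\big(1-\sigma'(\nabla u^3)\big),\qquad T_2=T_1\,\sigma'(\nabla u^1),\qquad\psi_j=\chi T_j\psi .
$$
The matrices $T_j$ are bounded and commute with the $\sigma_l$. Their derivatives are bounded by $C|\nabla^2u|$. By (4.3) and (4.10),
$$
\|D\psi_j\|^2+\|\psi_j\|^2\le C+o(1).\tag{4.11}
$$

At a point where $\Gamma=1$, the vectors $\nabla u^k$ form an orthonormal frame, $T_1$ is a projection, and
$$
T_1^*\,\sigma'_l\hat H_l\,T_1=-T_1\hat H^3,\qquad T_2^*\,\sigma'_l\hat H_l\,T_2=-(1-T_1)\hat H^3 .
$$
At a general point $du$ is within $C|\Gamma-1|$ of an orthogonal matrix. Therefore,
$$
\sum_jT_j^*\,\sigma'_l\hat H_l\,T_j=-\hat\Phi+O\big(f|\Gamma-1|+|H^3-\Phi|\big).
$$
The error term contributes $o(1)$ by (4.3), (4.5) and (4.10). Combining (2.3), (4.7), (4.9) and (4.11), we get
$$
\sum_j\big(\psi_j,(L_0\oplus L+1)\psi_j\big)\le C-\tfrac34\,c\Lambda+o(1).
$$
We fix $\Lambda$ so large, and then $\delta$ so small, that the right side is negative. Since $L_0\ge0$, the real or imaginary part of one of the vector components satisfies $(a,La)<-\|a\|^2$.

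Thus, *there are constants $\Lambda$ and $\delta$, depending only on the gauge algebra, such that (4.1) and (4.2) cannot both hold if $L\ge-r^{-2}$ on $B(x,128r)$.*

## 5. Heat Kernel

### 5.1 Fisher Metric and Entropy

Let $U(t;x,y)$ be the scalar heat kernel of $\Sigma$, and let $h=\log U$. All spatial derivatives in this section act on $x$. With $d=d(x,y)$, the estimates of Li and Yau [15] and Kotschwar [14] are
$$
C_\varepsilon^{-1}e^{-d^2/(4-\varepsilon)t}\le V(x,\sqrt t)\,U\le C_\varepsilon e^{-d^2/(4+\varepsilon)t},\qquad t|\nabla h|^2\le C\Big(1+\frac{d^2}t\Big).\tag{5.1}
$$
In particular, the moments of $d^2/t$ in the probability measure $U\,dy$ are uniformly bounded. By (5.1) and interior parabolic estimates, every derivative of $U$ is $O(Ue^{\varepsilon d^2})$ for each $\varepsilon>0$, locally uniformly in $(t,x)$. This justifies differentiation under the integrals below.

Following [11, 17], we introduce the Fisher metric and the entropy,
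$$
\mathcal G_t=2t\int U\,\nabla h\otimes\nabla h\,dy,\qquad N_t=-\int Uh\,dy-\frac32\log t,
$$
and we put
$$
\mathcal E_t=t\int U\big(|\nabla^2h|^2+|\nabla h|^4\big)\,dy .
$$
The reverse Poincaré inequality $2t|\nabla e^{t\Delta}\phi|^2\le e^{t\Delta}\phi^2$ [4, Theorem 4.7.2] gives $0\le\mathcal G_t\le g$ by duality. Let $\lambda_t(x)\in[0,1]$ be the smallest eigenvalue of $\mathcal G_t$. Since $(\partial_t-\Delta)(-Uh)=U|\nabla h|^2$,
$$
(\partial_t-\Delta)N_t=-\frac{3-\mathrm{tr}\,\mathcal G_t}{2t}\le-\frac{1-\lambda_t}{2t}.\tag{5.2}
$$

By (5.1), $|h+\log V(x,\sqrt t)|\le C(1+d^2/t)$. Since $\int\nabla U\,dy=0$, we can write $\nabla N_t=-\int U\,(h+\log V(x,\sqrt t))\nabla h\,dy$. Therefore,
$$
\Big|N_t(x)-\log\frac{V(x,\sqrt t)}{t^{3/2}}\Big|\le C,\qquad|\nabla N_t|\le\frac C{\sqrt t}.\tag{5.3}
$$

The Bochner formula gives $(\partial_t-\Delta)(U|\nabla h|^2)\le-2U|\nabla^2h|^2$. We integrate this against a cutoff function for $B(x,3R)$, then over $[t,2t]$, and then over $y$. Using $\int U|\nabla h|^2dy\le3/(2t)$ and $\int U|\nabla h|^4dy\le C/t^2$, we obtain
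$$
\int_t^{2t}\langle\mathcal E_s\rangle_{B(x,3R)}\,ds\le C\qquad\text{for }t\le R^2.\tag{5.4}
$$

### 5.2 Almost Cartesian Coordinates

The map $\Xi(x)=\sqrt{8t\,U(t;x,\cdot)}$ into $L^2(\Sigma)$ satisfies
$$
(\nabla_i\Xi,\nabla_j\Xi)=(\mathcal G_t)_{ij},\qquad\|\nabla^2\Xi\|^2\le C\mathcal E_t .
$$
Let $z$ be a point with $\lambda_t(z)>0$. Let $e_k$ be an orthonormal eigenbasis of $\mathcal G_t(z)$ with eigenvalues $\ell_k$, and define
$$
u^k(x)=\ell_k^{-1}\big(\Xi(x),\nabla_{e_k}\Xi(z)\big).
$$
Then $\nabla u^k(z)=e_k$, and $|\nabla^2u^k|^2\le C\mathcal E_t/\lambda_t(z)$ everywhere.

Apply (3.5) to the functions $|\nabla u^j|$ and $|\nabla u^j+\nabla u^k|$, and polarize. For $128r\le R$ the left side of (4.1), centred at $z$, is at most $C(\zeta+\sqrt\zeta)$, where $\zeta=r^2\mathcal M\mathcal E_t(z)/\lambda_t(z)$.

Thus, *if no map $u$ satisfies (4.1) on $B(z,128r)$, where $128r\le R$, then for all $t>0$*
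$$
\lambda_t(z)\le Cr^2\,\mathcal M\mathcal E_t(z).\tag{5.5}
$$

## 6. Stability of the Chromomagnetic Vacuum

### 6.1 Bound on the Field Strength

Fix $x$ and $R$. Write $B_s=B(x,s)$, $V=V(x,R)$ and $f_0^2=\langle f^2\rangle_{B_R}$, and assume $f_0>0$. Suppose that $L\ge-R^{-2}$ on $B_{8R}$. Suppose also, for the moment, that
$$
\langle f^2\rangle_{B_{8R}}\le Kf_0^2,\tag{6.1}
$$
and allow the constants to depend on $K$. Let $r_0=(2\Lambda/f_0)^{1/2}$. We will show that
$$
V\le Cr_0R^2,\tag{6.2}
$$
which is equivalent to (1.1). If $128r_0>R$, this follows from $V\le CR^3$. So let $128r_0\le R$.

**The weight.** By (2.5) and (3.1),
$$
\langle|\nabla H|^2\rangle_{B_{4R}}\le Cf_0^2/R^2,\qquad\langle f^6\rangle_{B_R}\le Cf_0^6.\tag{6.3}
$$
The set where $f\ge\frac34f_0$ carries at least $\frac7{16}$ of $\int_{B_R}f^2$. By Hölder's inequality, its volume in $B_R$ is at least $cV$. Let $\varphi$ be a cutoff function for $B_R$ and put
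$$
\rho=\varphi\,\min\{1,(2f/f_0-1)_+\}.
$$
Then
$$
0\le\rho\le1,\qquad\int\rho\ge cV,\qquad\int|\nabla\rho|\le CV/R.\tag{6.4}
$$

**The Fisher metric on the support of the weight.** Let $\rho(z)>0$ and set $r=(\Lambda/f(z))^{1/2}$, so that $r\le r_0$. By (3.5), the left side of (4.2), centred at $z$, is at most $Cr_0^6\,\mathcal M(|\nabla H|^2)(z)$. Let $Z\subset B_{2R}$ be the set where this quantity exceeds $\delta$. By (3.4) and (6.3),
$$
\mathrm{vol}\,Z\le Cr_0^6f_0^2V/R^2=C(r_0/R)^2V .
$$
If $z\notin Z$, then (4.2) holds. By Sect. 4 no map satisfies (4.1), so (5.5) applies. Since $\lambda_s\le1$, we get
$$
\lambda_s(z)\le Cr_0\big(\mathcal M\mathcal E_s(z)\big)^{1/2}.
$$
Now (3.4) and (5.4) give, for $t\le R^2$,
$$
\int_t^{2t}\frac{ds}s\int\rho\,\lambda_s\le CV\Big(\frac{r_0^2}{R^2}+\frac{r_0}{\sqrt t}\Big).
$$
Summing over $t=2^jr_0^2\le R^2$, we obtain
$$
\int_{r_0^2}^{R^2}\frac{ds}s\int\rho\,\lambda_s\le CV.\tag{6.5}
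$$

**The entropy.** By (5.2), (5.3) and (6.4),
$$
\frac d{dt}\int\rho N_t\le\frac{CV}{R\sqrt t}-\frac1{2t}\int\rho\,(1-\lambda_t).
$$
We integrate from $r_0^2$ to $R^2$ and use (6.5):
$$
\int\rho N_{R^2}\le\int\rho N_{r_0^2}+CV-\log\frac R{r_0}\int\rho .
$$
By (5.3), $N_{r_0^2}\le C$ and $N_{R^2}\ge\log(V/R^3)-C$ on $B_{2R}$. Dividing by $\int\rho\ge cV$ gives $\log(V/R^3)\le C-\log(R/r_0)$. This is (6.2).

**Removal of (6.1).** We use a standard point-selection argument. Suppose $L\ge-R^{-2}$ on $B(x,16R)$, and let
$$
J(x,R)=R^{-8}V(x,R)^4\langle f^2\rangle_{B(x,R)}.
$$
We have shown that $J(x,R)\le C(K)$ whenever (6.1) holds. If $J(x,R)>C(K)$, then (6.1) fails. Cover $B(x,8R)$ by a bounded number of balls of radius $R/2$ centred in it. One of them satisfies $J(x',R/2)\ge cK\,J(x,R)$, with $c$ independent of $K$.

Choose $K=1/c$ and iterate. This gives points $x_j$ with $J(x_j,2^{-j}R)>C(K)$, and all the balls $B(x_j,8\cdot2^{-j}R)$ lie in $B(x,16R)$. But $f$ is bounded there, so $J(x_j,2^{-j}R)\le C\,2^{-4j}R^4\sup f^2\to0$. This is a contradiction.

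Thus, *the bound (1.1) holds for every ball such that $L\ge-R^{-2}$ on $B(x,16R)$.* This proves the first main result in a local form.

There is also a pointwise version. Suppose $L\ge-\kappa$ on $\Sigma$, and $V(x,R)\ge vR^3$ for all $x$ and all $R\le R_0$. For $R\le\min\{R_0,\kappa^{-1/2}\}$, (1.1) gives $R^4\langle f^2\rangle_{B(x,R)}\le Cv^{-4}$. By (2.4) and (3.2),
$$
\sup_\Sigma|H|\le C(v)\max\{\kappa,R_0^{-2}\}.\tag{6.6}
$$

### 6.2 Covariantly Constant Fields

Let the background be stable. If $\Sigma$ is compact, (2.5) with $\varphi=1$ gives $\nabla H=0$ and $\mathrm{Ric}(H,H)=0$, as in [22].

Let $\Sigma$ be non-compact, and put $\epsilon(R)=\langle f^2\rangle_{B(o,R)}$. If $\epsilon(R)>0$, then (1.1) says that $V(o,R)\le C\epsilon(R)^{-1/4}R^2$. Hence, in every case,
$$
\int_{B(o,R)}f^2\le C\,\epsilon(R)^{3/4}R^2.\tag{6.7}
$$
Under (1.2) there are radii with $R_{j+1}\ge2R_j$ along which $\epsilon(R_j)$ is bounded. Let $\varphi_j$ equal $1$ on $B(o,R_j/2)$ and decrease linearly in the distance to $0$ at radius $R_j$. By (6.7), the integrals $\int|\nabla\varphi_j|^2f^2$ are bounded.

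The gradients of the $\varphi_j$ have essentially disjoint supports. So $\varphi=n^{-1}(\varphi_{n+1}+\dots+\varphi_{2n})$ equals $1$ on $B(o,R_n)$ and satisfies $\int|\nabla\varphi|^2f^2=O(1/n)$. Letting $n\to\infty$ in (2.5), we obtain
$$
\nabla H=0,\qquad\mathrm{Ric}(H,H)=0.\tag{6.8}
$$

If $\inf_xV(x,1)>0$, then $H$ is bounded by volume comparison and (6.6). If $\limsup R^{-2}V(o,R)>0$, then (1.1) bounds $\epsilon(R)$ along a sequence. In both cases (1.2) holds, and the second main result is proved.

Thus, *every stable background of finite mean energy density is covariantly constant, and it vanishes if the Ricci tensor is positive definite at one point.*

### 6.3 Stable Backgrounds

Suppose (6.8) holds and $H\ne0$. The color components of $H$ span a parallel subbundle of $T^*\Sigma$ on which the Ricci tensor vanishes. If its rank is at least two, $\Sigma$ is flat. If its rank is one, the universal cover of $\Sigma$ is $\mathbb R\times N$, where $N$ is a surface of nonnegative curvature, and $H=\Phi\,dz$ with $\nabla\Phi=0$. In both cases the Ricci identity gives $[\mathcal F_{ij},H_k]=0$, so the field is Abelian.

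Let $\Sigma$ be simply connected. The flat case is excluded by (1.1) as $R\to\infty$. So $\Sigma=\mathbb R\times N$, and the connection is pulled back from $N$. Let $I_N$ be the second variation on $N$. Then
$$
I(a)\ge\int I_N\big(a|_{\{z\}\times N}\big)\,dz.\tag{6.9}
$$
Conversely, a negative direction of $I_N$ times a slowly varying function of $z$ is a negative direction of $I$. So stability is equivalent to $I_N\ge0$.

The form $I_N$ involves the metric only through the area form. If $N$ is non-compact, it is a plane of infinite area. By Moser's theorem and its non-compact extension [12], we may replace $N$ by a round sphere or by the flat plane. The plane has just been excluded.

On a sphere of radius $a$, each root $\alpha$ defines a line bundle of degree $n_\alpha$, the monopole number. The spectrum computed in [2] shows that $L$ is nonnegative in this sector for $|n_\alpha|\le1$. For $|n_\alpha|\ge2$ its lowest eigenvalue is $-|n_\alpha|/(2a^2)$. This is the stability criterion of Brandt, Neri and Coleman [6, 9].

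Thus, *on a simply connected $\Sigma$ with $\mathrm{Ric}\ge0$, the nonzero stable backgrounds of finite mean energy density are exactly the constant monopole fields on $\mathbb R\times S^2$ with $n_\alpha\in\{0,\pm1\}$ for all roots.* The sphere may carry any metric of nonnegative curvature. Such fields exist, for example, for $G=SO(3)$.

Now take $\Sigma=S^1\times S^2$ with radii $a_2$ and $a$, as in [2]. The Wilson loop around the circle commutes with $\Phi$, so the two lie in a common maximal torus. Let $e^{2\pi i\theta_\alpha}$ be the value of the Wilson loop in the root $\alpha$. The momentum along the circle is $(j+\theta_\alpha)/a_2$ with $j\in\mathbb Z$. So the background is stable exactly when
$$
\frac{\mathrm{dist}(\theta_\alpha,\mathbb Z)^2}{a_2^2}\ge\frac{|n_\alpha|}{2a^2}\qquad\text{for all }\alpha\text{ with }|n_\alpha|\ge2 .
$$
The lifting of negative modes by a holonomy is known in flat space [16]. The stable fields described here lie outside the family considered in [2], which has no Wilson loop and builds the monopole numbers from integers with zero sum.

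### 6.4 Sharpness

Take $G=SU(2)$ and $\Sigma=\mathbb R^2\times S^1$, with a circle of radius $a_2$. Let the field be constant and directed along the circle, and let $\theta_\alpha=1/2$. If $\pm\mu$ are the nonzero eigenvalues of $\hat\Phi$, the spectrum of $L$ in the charged sector starts at $1/(4a_2^2)-\mu$. The field with $\mu=1/(4a_2^2)$ is therefore stable. For $R\ge a_2$ the volume $V(x,R)$ is comparable to $a_2R^2$, so both sides of (1.1) are comparable to $a_2^{-4}$. Hence (1.1) is sharp up to the constant.

The sign of the Ricci tensor is also essential. Give $\mathbb R\times S^2$ the metric $dz^2+a(z)^2g_{S^2}$, and pull back the $SO(3)$ monopole with $n_\alpha=1$ from the sphere. Its field $H=\Phi\,a(z)^{-2}dz$ solves the field equation. The inequality (6.9) still holds, so this field is stable. If $a(z)$ is a small compactly supported perturbation of $1$, then $H$ is bounded and not constant, the scalar curvature is positive, and $\mathrm{Ric}\ge-\varepsilon$ with $\varepsilon$ as small as we wish.

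## 7. Critical Temperature

Let $\kappa\in[0,\infty]$ be the least number with $L\ge-\kappa$. By (2.1), the Matsubara sector $j$ of the gluon operator is $(2\pi Tj)^2+(L_0\oplus L)$. All sectors with $j\ne0$ are nonnegative exactly when $T\ge T_c$, where
$$
T_c=\frac{\sqrt\kappa}{2\pi}.
$$
For the $SU(2N)$ configuration of [2] one has $\kappa=1/a^2$. Then $T_c=1/(2\pi a)$, which is the temperature at which the heat capacity computed there is singular. We use the same definition for a general background. We make no claim about the form of the heat capacity in that case.

By Sect. 6.2, $T_c>0$ for every background of finite mean energy density that is not covariantly constant.

Suppose now that $\Sigma$ has Euclidean volume growth, $V(x,R)\ge vR^3$ for all $x$ and $R$. Then (6.6) holds with $R_0=\infty$. On the other hand, $\kappa\le C\sup|H|$ by (2.1). Thus, *for every static chromomagnetic solution on such a space,*
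$$
c(v)\,\sup|H|\le(2\pi T_c)^2\le C\,\sup|H| .
$$
In particular, $T_c$ is infinite for an unbounded field. For fixed $v$, no distribution of positive curvature can make $T_c^2$ small compared with the field strength.

## 8. Conclusion

Our aim was to decide whether positive spatial curvature can stabilize a chromomagnetic vacuum when the field need not be constant and the space need not be compact. At finite mean energy density it cannot. If $\mathrm{Ric}\ge0$, a stable field is covariantly constant and points along a flat direction of space. On simply connected spaces the only nonzero examples are the monopoles on $\mathbb R\times S^2$ with monopole numbers $0,\pm1$. Non-constant stable fields appear as soon as an arbitrarily small negative Ricci curvature is allowed.

The reason is the estimate (1.1). Where space is almost Euclidean on the scale of the magnetic length, the index theorem produces negative modes. A stable field therefore forces the volume to grow at most quadratically, and quadratic growth forces the field to be parallel.

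One case is left open. If $\inf_xV(x,1)=0$ and $V(o,R)=o(R^2)$, we have not excluded a stable field whose mean energy density diverges, although such a field must obey (1.1). Our results also concern only the classical fluctuation operator of static, purely magnetic backgrounds. It would be interesting to know whether a bound like (1.1) survives the inclusion of chromoelectric fields or of a dynamically generated gluon mass.

## References

[1] N. Anghel, *On the index of Callias-type operators*, Geom. Funct. Anal. **3** (1993) 431–438.

[2] I. G. Avramidi and S. Collopy, *Effective action and phase transitions in thermal Yang-Mills theory on spheres*, arXiv:1012.2414.

[3] I. G. Avramidi and S. Collopy, *Thermal Yang-Mills theory in the Einstein universe*, arXiv:1201.5163.

[4] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[5] J.-P. Bourguignon and H. B. Lawson, *Stability and isolation phenomena for Yang-Mills fields*, Commun. Math. Phys. **79** (1981) 189–230.

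[6] R. A. Brandt and F. Neri, *Stability analysis for singular non-Abelian magnetic monopoles*, Nucl. Phys. B **161** (1979) 253–282.

[7] C. Callias, *Axial anomalies and index theorems on open spaces*, Commun. Math. Phys. **62** (1978) 213–234.

[8] J. Cheeger and T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. Math. **144** (1996) 189–237.

[9] S. Coleman, *The magnetic monopole fifty years later*, in: The Unity of the Fundamental Interactions, ed. A. Zichichi (Plenum, 1983).

[10] E. Elizalde, S. D. Odintsov and A. Romeo, *Effective potential for a covariantly constant gauge field in curved spacetime*, arXiv:hep-th/9607189.

[11] J. Ge, *Heat kernel geometry and Gromov's volume growth conjecture*, arXiv:2608.13553.

[12] R. E. Greene and K. Shiohama, *Diffeomorphisms and volume-preserving embeddings of noncompact manifolds*, Trans. Amer. Math. Soc. **255** (1979) 403–414.

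[13] B. Kong and X. Zhu, *Positive scalar curvature and volume growth*, arXiv:2608.14438.

[14] B. Kotschwar, *Hamilton's gradient estimate for the heat kernel on complete manifolds*, arXiv:math/0701335.

[15] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. **156** (1986) 153–201.

[16] P. N. Meisinger and M. C. Ogilvie, *The finite temperature SU(2) Savvidy model with a non-trivial Polyakov loop*, arXiv:hep-ph/0206181.

[17] L. Ni, *The entropy formula for linear heat equation*, J. Geom. Anal. **14** (2004) 87–100.

[18] N. K. Nielsen and P. Olesen, *An unstable Yang-Mills field mode*, Nucl. Phys. B **144** (1978) 376–396.

[19] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities* (Cambridge University Press, 2002).

[20] G. K. Savvidy, *Infrared instability of the vacuum state of gauge theories and asymptotic freedom*, Phys. Lett. B **71** (1977) 133–134.

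[21] P. Sikivie, *Instability of Abelian field configurations in Yang-Mills theory*, Phys. Rev. D **20** (1979) 877.

[22] M. Stern, *Geometry of minimal energy Yang-Mills connections*, J. Differential Geom. **86** (2010) 163–188, arXiv:0808.0667.

[23] C. Vafa and E. Witten, *Eigenvalue inequalities for fermions in gauge theories*, Commun. Math. Phys. **95** (1984) 257–276.
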